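# A short proof of the collision criterion for competing Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarantsev proved that competing Brownian particles avoid triple and simultaneous collisions exactly when their variances are concave in the rank. He also proved the corresponding criteria for asymmetric collisions and for reflected Brownian motion in an orthant. We give a short, self-contained proof of all three results. Both directions follow from Itô's formula and one function of two variables with an explicit rational gradient. A Schur complement reduces every dimension to two. No theorem about reflected Brownian motion is used.

## 1. Introduction

### 1.1 The theorems

All processes are continuous and adapted to a filtration $(\mathcal F_t)$ satisfying the usual conditions, and Brownian motions are $(\mathcal F_t)$-Brownian motions. Initial conditions are arbitrary. Inequalities between vectors or matrices are entrywise.

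Fix $N\ge2$, drifts $g_1,\dots,g_N\in\mathbb R$ and $\sigma_1,\dots,\sigma_N>0$. A *classical system of competing Brownian particles* is a solution of

$$
dX_i=\sum_{k=1}^N \mathbf 1\{X_i\text{ has rank }k\}\,(g_k\,dt+\sigma_k\,dW_i),\qquad 1\le i\le N. \tag{1}
$$

Here the $W_i$ are independent standard Brownian motions, and ties are broken by index. The ranked positions are denoted by $Y_1\le\dots\le Y_N$.

A *system with asymmetric collisions* is a process $Y_1\le\dots\le Y_N$ satisfying

$$
Y_k(t)=Y_k(0)+g_kt+\sigma_k\beta_k(t)+q_k^+L_{k-1}(t)-q_k^-L_k(t). \tag{2}
$$

The $\beta_k$ are independent standard Brownian motions, $q_k^\pm\in(0,1)$ and $q_{k+1}^++q_k^-=1$. For $1\le k<N$, the process $L_k$ starts at $0$, is nondecreasing, and increases only when $Y_k=Y_{k+1}$. We set $L_0=L_N=0$. The ranked positions in (1) satisfy (2) with $q_k^\pm=\frac12$. This is well known, and we include a proof in Section 4.

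A *simultaneous collision* occurs at time $t$ if $Y_k(t)=Y_{k+1}(t)$ for two different values of $k$. A triple collision is the special case in which the two values are consecutive.

**Theorem A** (Sarantsev [8, Theorems 1.4 and 1.9]). *For the system (2), consider the inequalities*

$$
(q_{k-1}^-+q_{k+1}^+)\,\sigma_k^2\ \ge\ q_k^-\sigma_{k+1}^2+q_k^+\sigma_{k-1}^2,\qquad 2\le k\le N-1. \tag{3}
$$

*For the classical system (1), these read $2\sigma_k^2\ge\sigma_{k-1}^2+\sigma_{k+1}^2$.*

*(i) If they all hold, then almost surely there is no triple or simultaneous collision at any time $t>0$.*

*(ii) If (3) fails for some $k$, then with positive probability $Y_{k-1}(t)=Y_k(t)=Y_{k+1}(t)$ for some $t>0$.*

As in [8], this follows from a result about reflected Brownian motion. Let $n\ge2$ and suppose that

$$
Z(t)=Z(0)+\mu t+B(t)+RL(t)\in[0,\infty)^n,\qquad t\ge0. \tag{4}
$$

Here $\mu\in\mathbb R^n$, and $B$ is a driftless Brownian motion with positive definite covariance matrix $A=(a_{ij})$. Each $L_i$ starts at $0$, is nondecreasing, and increases only when $Z_i=0$. The matrix $R=(r_{ij})$ satisfies $r_{ii}=1$ and $r_{ij}\le0$ for $i\ne j$. Put

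$$
\Delta_{ij}=r_{ij}a_{jj}+r_{ji}a_{ii}-2a_{ij}.
$$

**Theorem B** (Sarantsev [8, Theorem 2.12]).

*(i) If $\Delta_{ij}\ge0$ for all $i,j$, then almost surely there is no $t>0$ at which two coordinates of $Z$ vanish.*

*(ii) If $\Delta_{ij}<0$ for some $i\ne j$, then with positive probability $Z_i(t)=Z_j(t)=0$ for some $t>0$.*

In [8], $R$ is also assumed to be a nonsingular M-matrix, which guarantees that (4) has a unique solution. Our proof applies to any solution of (4).

### 1.2 Previous results

Varadhan and Williams [9] determined when reflected Brownian motion in a planar wedge hits the corner. Williams [10] proved that, in any dimension, intersections of faces are avoided under the *skew-symmetry condition*, which here is $\Delta=0$.

For classical particle systems, Ichiba and Karatzas [3] treated three particles, and also variances that are linear in the rank. Ichiba, Karatzas and Shkolnikov [4] proved that concavity is necessary and that a stronger condition is sufficient. Karatzas, Pal and Shkolnikov [6] introduced (2), settled the case $N=3$, and gave sufficient conditions for general $N$. Sarantsev [8] obtained the sharp criteria above. The papers [2, 5] give sufficient conditions for avoiding collisions of higher order, but do not reprove these criteria.

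To my knowledge, the proof in [8] is the only previous proof of the full statements. It rests on three substantial inputs:

1. Williams's theorem [10], whose proof uses a dual process and reflected Brownian motions in smooth approximating domains.
2. The Varadhan–Williams theorem [9].
3. Comparison theorems for Skorokhod problems with different reflection matrices and different dimensions.

Applying these also requires a passage to polyhedral domains and submartingale problems, a computation of reflection angles, and a Markov argument to handle the initial condition.

### 1.3 What is new

The contribution is a proof of Theorems A and B that needs none of these inputs or auxiliary steps. Its probabilistic tools for Theorem B are Itô's formula, optional stopping, and Girsanov's theorem for a constant drift. There are two main observations.

* There is a planar function $h$, depending only on the reflection matrix, such that the generator applied to $h$ equals $\Delta_{12}$ times a visibly nonnegative rational function. The same identity therefore gives both directions of the criterion.
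* Taking a Schur complement preserves skew-symmetry, and it is implemented by a projection with nonnegative entries. Since $h$ is increasing in both variables, its composition with this projection is a Lyapunov function in any dimension. This replaces both Williams's theorem and the comparison of reflection matrices.

Several ingredients have precedents. In the skew-symmetric case, $h$ is the critical function $\log r+\mathrm{const}\cdot\theta$ of [9], written in other linear coordinates. Using a logarithm to rule out hitting is McKean's classical argument. A reduction from edges to corners appears in [2]. For a planar process with Bessel-type repulsion, Lépingle [7, Corollary 10] uses a linear combination of the coordinates that cancels one direction of repulsion, which is a rank-one analogue of our projection.

## 2. One planar function

Let $\mathcal Q=[0,\infty)^2\setminus\{0\}$, and write its points as column vectors $z=(x,y)^\top$. For a symmetric $2\times2$ matrix $C$, put

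$$
\mathcal L_C=\tfrac12\left(C_{11}\partial_{xx}+2C_{12}\partial_{xy}+C_{22}\partial_{yy}\right).
$$

**Lemma 1.** *Let*

$$
S=\begin{pmatrix}a&-b\\-c&d\end{pmatrix},\qquad a,d>0,\quad b,c\ge0,
$$

*and put $\psi=d\,x^2+(b+c)xy+a\,y^2$. There is a function $h$, smooth on a neighbourhood of $\mathcal Q$, such that on $\mathcal Q$*

$$
h(\lambda z)=h(z)+\log\lambda\quad(\lambda>0),\qquad \nabla h\ge0,\qquad S^\top\nabla h=\frac{\det S}{\psi}\,z. \tag{5}
$$

*Moreover, for every symmetric $C$ with the same diagonal as $S$,*

$$
\mathcal L_Ch=(S_{12}+S_{21}-2C_{12})\,\frac{bd\,x^2+2ad\,xy+ac\,y^2}{2\psi^2}. \tag{6}
$$

*Proof.* Work in an open sector that contains $\mathcal Q$ and on which $\psi>0$. Define $h$, up to a constant, by

$$
h_x=\frac{d\,x+c\,y}{\psi},\qquad h_y=\frac{b\,x+a\,y}{\psi}. \tag{7}
$$

This is possible because the sector is simply connected and both expressions give the same mixed derivative,

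$$
h_{xy}=-\frac{bd\,x^2+2ad\,xy+ac\,y^2}{\psi^2}.
$$

From (7) we get $z\cdot\nabla h=1$, which gives the first assertion in (5). The other two are immediate from (7).

Since $\psi$ is homogeneous of degree two, $\operatorname{div}(z/\psi)=(2\psi-z\cdot\nabla\psi)/\psi^2=0$. Taking the divergence of the last identity in (5) therefore gives $ah_{xx}+dh_{yy}=(b+c)h_{xy}$. Hence $2\mathcal L_Ch=(b+c+2C_{12})h_{xy}$, which is (6). ∎

By (5), the function $h(z)-\log|z|$ is bounded on $\mathcal Q$. We set $h(0)=-\infty$.

## 3. Proof of Theorem B

Dividing $Z_i$ and $L_i$ by $\sqrt{a_{ii}}$ preserves the form of (4) and divides $\Delta_{ij}$ by $\sqrt{a_{ii}a_{jj}}$. We may therefore assume that

$$
a_{ii}=r_{ii}=1,\qquad \Delta=R+R^\top-2A.
$$

On any bounded time interval, Girsanov's theorem gives an equivalent probability measure under which (4) holds with $\mu=0$. Subscripts by index sets will denote subvectors and submatrices.

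### 3.1 Proof of (i)

It suffices to work on a fixed interval $[0,T]$, with $\mu=0$. Put $H=R-\frac12\Delta$. Then

$$
H\le R,\qquad H+H^\top=2A.
$$

So every principal submatrix $G$ of $H$ has nonpositive off-diagonal entries and satisfies $v^\top Gv>0$ for $v\ne0$. In particular, $G$ is invertible. Also $G^{-1}\ge0$. Indeed, if $Gv\ge0$ and $v=v_+-v_-$ is the decomposition into positive and negative parts, then $v_-^\top Gv_-\le v_-^\top Gv_+\le0$, so $v_-=0$.

**Step 1: projection to the plane.** For each $I\subseteq\{1,\dots,n\}$ with $|I|\ge2$, let $K$ consist of its two smallest elements and let $J=I\setminus K$. Define

$$
\Pi=\begin{pmatrix}\mathrm{Id}_2& -H_{KJ}H_{JJ}^{-1}\end{pmatrix},\qquad S=H_{KK}-H_{KJ}H_{JJ}^{-1}H_{JK}.
$$

If $J$ is empty, this means $\Pi=\mathrm{Id}_2$ and $S=H_{KK}$. The signs of the blocks give $\Pi\ge0$ and $S\le H_{KK}$. Block multiplication gives $\Pi H_{II}=(S\ \ 0)$, and hence $\Pi H_{II}\Pi^\top=S$. Therefore

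$$
C:=\Pi A_{II}\Pi^\top=\tfrac12(S+S^\top).
$$

This matrix is positive definite because $\Pi$ has rank two. Thus $S$ has positive diagonal entries and nonpositive off-diagonal entries, and

$$
\det S=\det C+\tfrac14(S_{12}-S_{21})^2>0.
$$

Let $h$ be the function of Lemma 1 for this $S$. By (6), (5) and $\nabla h^\top\Pi\ge0$, we have on $\mathcal Q$

$$
\mathcal L_Ch=0,\qquad \nabla h^\top\Pi R_{II}\ \ge\ \nabla h^\top\Pi H_{II}=(\nabla h^\top S\ \ \ 0)\ \ge\ 0. \tag{8}
$$

**Step 2: the projected process avoids the origin.** Let $U=\Pi Z_I$, so that $U\ge Z_K\ge0$. Fix $s\in(0,T)$ and let

$$
\theta=T\wedge\inf\{t\ge s: Z_k(t)=0\text{ for some }k\notin I\}.
$$

We claim that

$$
\text{almost surely, if }U(s)\ne0,\text{ then }U\text{ has no zero in }[s,\theta]. \tag{9}
$$

On $[s,\theta]$ the processes $L_k$ with $k\notin I$ are constant. So, until $U$ hits $0$, Itô's formula for $V=h(U)$ reads

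$$
dV=\nabla h(U)^\top\Pi\,dB_I+\mathcal L_Ch(U)\,dt+\nabla h(U)^\top\Pi R_{II}\,dL_I.
$$

By (8), $V$ is a local martingale plus a nondecreasing process.

For integers $m>\ell\ge1$, let $E=\{|V(s)|<\ell\}$ and $\tau=\theta\wedge\inf\{t\ge s:V(t)\notin(-m,\ell)\}$. On $E$, the process $V(t\wedge\tau)$, $t\ge s$, is a bounded submartingale. Hence

$$
(\ell+m)\,\mathbb P\big(E\cap\{V(\tau)=-m\}\big)\le\mathbb E[\ell-V(\tau);E]\le\mathbb E[\ell-V(s);E]\le2\ell.
$$

Let $m\to\infty$. It follows that, almost surely on $E$, the process $U$ does not reach $0$ during $[s,\theta]$ before $V$ reaches $\ell$. Each path of $V$ is bounded above on $[s,T]$, so letting $\ell\to\infty$ proves (9).

**Step 3: conclusion.** Almost surely, (9) holds for all $I$ and all rational $s$ at once. Almost surely, too, no $Z_k$ vanishes on a whole interval, since $\langle Z_k\rangle_t=t$. Fix a path with both properties.

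Suppose that $I=\{k:Z_k(t)=0\}$ has at least two elements for some $t\in(0,T]$. The coordinates outside $I$ are positive on some interval $[t-\eta,t]$ with $0<\eta<t$. Choose a rational $s\in(t-\eta,t)$ with $Z_K(s)\ne0$. Then $U(s)\ne0$, $\theta\ge t$ and $U(t)=0$. This contradicts (9). ∎

### 3.2 Proof of (ii)

Relabel the coordinates so that $\Delta_{12}<0$. Now let $S$ and $C$ be the upper left $2\times2$ blocks of $R$ and $A$. Take $h$ from Lemma 1, with $a=d=1$, and write $\mathcal L=\mathcal L_C$. By (6),

$$
\mathcal Lh=\Delta_{12}\,\frac{bx^2+2xy+cy^2}{2\psi^2}\le0.
$$

**Step 1: a positive Lyapunov function.** Let $\Gamma=\{z\in\mathcal Q:|z|=1\}$. If $b,c>0$, as is the case in Theorem A(ii), then $\mathcal Lh<0$ on $\Gamma$ and we may take $\tilde h=h$.

In general, $\mathcal Lh$ can vanish at the endpoints of $\Gamma$, so we put

$$
\tilde h=h-\varepsilon w,\qquad w=\frac{x^2y^2}{|z|^4}.
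$$

On the axes, $\nabla w=0$ and $\mathcal Lw=|z|^{-2}>0$. Thus $\mathcal Lw>0$ near the endpoints of $\Gamma$, while $\mathcal Lh$ is negative and bounded away from zero on the rest of $\Gamma$. Also $|w_x|\le2x/|z|^2$ and $h_x\ge x/\psi$, and likewise for $y$. So for small $\varepsilon>0$,

$$
\mathcal L\tilde h<0\ \text{ on }\Gamma,\qquad \nabla\tilde h\ge0\ \text{ on }\mathcal Q,\qquad \nabla\tilde h=\nabla h\ \text{ on the axes}. \tag{10}
$$

The function $f=e^{\alpha\tilde h}$ is positive and homogeneous of degree $\alpha$, and

$$
\mathcal Lf=\alpha f\left(\mathcal L\tilde h+\tfrac\alpha2\,\nabla\tilde h^\top C\,\nabla\tilde h\right).
$$

Fix $\alpha\in(0,2)$ so small that this is negative on the compact arc $\Gamma$. After multiplying $f$ by a large constant, homogeneity gives

$$
f(z)\ge|z|^\alpha,\qquad \mathcal Lf(z)\le-|z|^{\alpha-2}\qquad(z\in\mathcal Q). \tag{11}
$$

**Step 2: the origin is hit.** Let $U=(Z_1,Z_2)^\top$. Suppose, for a contradiction, that almost surely $U(t)\ne0$ for all $t>0$. Fix $T>0$ and pass to an equivalent measure under which $\mu=0$ on $[0,1+T]$. On $[1,1+T]$, Itô's formula gives

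$$
df(U)=f_x\,dB_1+f_y\,dB_2+\mathcal Lf\,dt+\sum_{k=1}^n(r_{1k}f_x+r_{2k}f_y)\,dL_k.
$$

The terms with $k\ge3$ are nonpositive, because $\nabla f\ge0$ and $r_{1k},r_{2k}\le0$. The terms with $k=1,2$ vanish. Indeed, $L_k$ increases only when $U_k=0$, and there its coefficient $(S^\top\nabla f)_k$ is zero by (5) and (10). By (11), it follows that

$$
M(t)=f(U(t))+\int_1^t|U(u)|^{\alpha-2}\,du,\qquad 1\le t\le1+T,
$$

is a local martingale plus a nonincreasing process.

Let $\tau=(1+T)\wedge\inf\{t\ge1:|U(t)|\ge\sqrt T\}$. If $|U(\tau)|\ge\sqrt T$, then $f(U(\tau))\ge T^{\alpha/2}$. Otherwise $\tau=1+T$ and $|U|<\sqrt T$ on $[1,1+T]$, so the integral is at least $T\cdot T^{(\alpha-2)/2}$. In both cases $M(\tau)\ge T^{\alpha/2}$. Since $M\ge0$, optional stopping and the conditional Fatou lemma give

$$
f(U(1))\ \ge\ \mathbb E[M(\tau)\mid\mathcal F_1]\ \ge\ T^{\alpha/2}\qquad\text{almost surely}.
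$$

By equivalence of the measures, $f(U(1))\ge T^{\alpha/2}$ also holds almost surely under the original measure. This is impossible for all integers $T$, because $f(U(1))$ is finite. ∎

## 4. Proof of Theorem A

For the system (2), the gaps $Z_k=Y_{k+1}-Y_k$, $1\le k\le N-1$, satisfy

$$
dZ_k=(g_{k+1}-g_k)\,dt+\sigma_{k+1}\,d\beta_{k+1}-\sigma_k\,d\beta_k+dL_k-q_k^+\,dL_{k-1}-q_{k+1}^-\,dL_{k+1}.
$$

This is (4), where $R$ and $A$ are tridiagonal with

$$
r_{k-1,k}=-q_k^-,\qquad r_{k,k-1}=-q_k^+,\qquad a_{kk}=\sigma_k^2+\sigma_{k+1}^2,\qquad a_{k-1,k}=-\sigma_k^2.
$$

The matrix $A$ is positive definite because the differences $\sigma_{k+1}\beta_{k+1}-\sigma_k\beta_k$ are linearly independent. We have $\Delta_{ij}=0$ unless $|i-j|=1$, and

$$
\begin{aligned}
\Delta_{k-1,k}&=2\sigma_k^2-q_k^-(\sigma_k^2+\sigma_{k+1}^2)-q_k^+(\sigma_{k-1}^2+\sigma_k^2)\\
&=(q_{k-1}^-+q_{k+1}^+)\sigma_k^2-q_k^-\sigma_{k+1}^2-q_k^+\sigma_{k-1}^2.
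\end{aligned}
$$

So (3) says exactly that $\Delta_{k-1,k}\ge0$. A simultaneous collision means that two gaps vanish, and $Y_{k-1}=Y_k=Y_{k+1}$ means that $Z_{k-1}=Z_k=0$. Theorem A for the system (2) thus follows from Theorem B. (For $N=2$ there is nothing to prove.)

The classical case follows from the next lemma. It is usually deduced from the formula of Banner and Ghomrasni [1] together with the vanishing of higher-order collision local times; see [6, Section 1.1]. We give a direct proof so that nothing about multiple collisions is assumed.

**Lemma 2.** *The ranked positions of any solution of (1) satisfy (2) with $q_k^\pm=\frac12$.*

*Proof.* By Lévy's characterization, the processes $\beta_k=\sum_i\int\mathbf 1\{X_i\text{ has rank }k\}\,dW_i$ are independent standard Brownian motions. For $i\ne j$ we have $d\langle X_i-X_j\rangle\ge2\min_k\sigma_k^2\,dt$. By the occupation times formula, the set of times with a tie therefore has Lebesgue measure zero.

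The function $F_k(x)=\min_{|J|=k}\sum_{i\in J}x_i$ is concave and Lipschitz, and $F_k(X)=Y_1+\dots+Y_k$. Let $F_k^\varepsilon$ be its convolution with a smooth probability density supported in the ball of radius $\varepsilon$. Itô's formula gives

$$
F_k^\varepsilon(X(t))=F_k^\varepsilon(X(0))+\int_0^t\nabla F_k^\varepsilon(X)\cdot dX-\tfrac12L_k^\varepsilon(t),
$$

where $L_k^\varepsilon=-\sum_i\int\partial_{ii}F_k^\varepsilon(X)\,d\langle X_i\rangle$ is nondecreasing by concavity.

As $\varepsilon\to0$, we have $F_k^\varepsilon\to F_k$ uniformly. The gradients are uniformly bounded, and at points without ties they converge to the indicator vector of the $k$ lowest coordinates. By dominated convergence for stochastic integrals, the processes $L_k^\varepsilon$ converge along a subsequence, almost surely and locally uniformly in time. The limit $L_k$ is continuous and nondecreasing, and

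$$
\sum_{l\le k}Y_l(t)=\sum_{l\le k}\big(Y_l(0)+g_lt+\sigma_l\beta_l(t)\big)-\tfrac12L_k(t). \tag{12}
$$

The function $F_k$ is linear near each point whose $k$th and $(k+1)$st smallest coordinates differ. So on any compact time interval where $Y_k<Y_{k+1}$, the process $L_k^\varepsilon$ is constant for small $\varepsilon$, and hence so is $L_k$. Also $L_N=0$, since $F_N$ is linear. Subtracting (12) for $k-1$ from (12) for $k$ gives (2). ∎

This completes the proof of Theorem A.

## References

The references are cited for credit and context. No result from them is used in the proofs.

1. A. D. Banner and R. Ghomrasni, Local times of ranked continuous semimartingales, *Stochastic Process. Appl.* 118 (2008), 1244–1253.
2. C. Bruggeman and A. Sarantsev, Multiple collisions in systems of competing Brownian particles, *Bernoulli* 24 (2018), 156–201.
3. T. Ichiba and I. Karatzas, On collisions of Brownian particles, *Ann. Appl. Probab.* 20 (2010), 951–977.
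4. T. Ichiba, I. Karatzas and M. Shkolnikov, Strong solutions of stochastic equations with rank-based coefficients, *Probab. Theory Related Fields* 156 (2013), 229–248.
5. T. Ichiba and A. Sarantsev, Yet another condition for absence of collisions for competing Brownian particles, arXiv:1608.07220.
6. I. Karatzas, S. Pal and M. Shkolnikov, Systems of Brownian particles with asymmetric collisions, *Ann. Inst. Henri Poincaré Probab. Stat.* 52 (2016), 323–354; arXiv:1210.0259.
7. D. Lépingle, A two-dimensional oblique extension of Bessel processes, arXiv:1506.05591.
8. A. Sarantsev, Triple and simultaneous collisions of competing Brownian particles, *Electron. J. Probab.* 20 (2015), no. 29; arXiv:1401.6255.
9. S. R. S. Varadhan and R. J. Williams, Brownian motion in a wedge with oblique reflection, *Comm. Pure Appl. Math.* 38 (1985), 405–443.
10. R. J. Williams, Reflected Brownian motion with skew symmetric data in a polyhedral domain, *Probab. Theory Related Fields* 75 (1987), 459–485.
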